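# Random field Ising systems on hierarchical lattices: Universal bounds and the exact crossover exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ising systems with random bonds and random fields are studied on a general hierarchical lattice without strengthened bonds. The leading eigenvalues of the renormalization Jacobian at the pure fixed point are identified without truncating the fields. The known bound $\phi<1$ on the bond crossover exponents is lowered to $\phi_{ij}<(8-i)/7$ for $2\le i\le 8$, and all moments of order eight or more in the bonds are irrelevant, whatever the lattice. The random field exponent always exceeds 1 and is proved to govern the phase boundary at weak disorder.

---

Hierarchical lattices are among the few settings in which a disordered magnet can be renormalized exactly [1]. Efrat and Schwartz used this to derive inequalities between the eigenvalues of the moment recursion at the pure fixed point, first for random bonds [2] and then with random fields [3]. They concluded that each lattice has finitely many relevant interactions and that the crossover exponents lie below 1. Their estimates contain the largest single-bond derivative of the cell, so they give nothing uniform beyond $\phi<1$. The later work known to us compares $\phi$ with the specific heat exponent [4] or treats particular cells numerically [5]. Here we obtain stronger bounds that do not depend on the cell. We also correct the field eigenvalues of Ref. [3], and prove that the corrected exponent controls the full nonlinear flow.

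Several ideas are borrowed. The bond estimate uses the switching lemma [6] and the method of Aizenman, Kesten and Newman [7], which Hutchcroft carried over to graphical representations of the Ising model [8]. The comparison of thermal and magnetic eigenvalues is in the spirit of the derivation of $\gamma\ge1$ from the Lebowitz inequality [9]. The shape of the phase boundary was predicted by scaling theory [10], and the condition for order is that of Imry and Ma [11]. On the square lattice, the crossover scale at the pure critical point was established in Ref. [12].

The cell $G_1$ is a finite graph with terminals 1 and 2. It has $B$ oriented bonds that are iterated, and possibly others, with fixed positive couplings, that are not. Replacing each iterated bond of $G_1$ by a copy of $G_n$ gives $G_{n+1}$. Let $E_n$ be the set of iterated bonds of $G_n$. We assume that every bond lies on a self-avoiding path between the terminals, and that some $E_r$ contains a bond $e_0$ touching neither terminal. Bonds multiplied by a constant at each step are excluded; we show at the end that some such restriction is necessary.

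Each iterated bond $e=(\alpha,\beta)$ carries an independent copy of a random triple $(J,h_\alpha,h_\beta)$, and contributes $J\sigma_\alpha\sigma_\beta+h_\alpha\sigma_\alpha+h_\beta\sigma_\beta$ to $-\mathcal H$. The trace over the internal spins defines the renormalized triple,

$$\ln Z_{\sigma_1\sigma_2}=\text{const}+\tilde J\sigma_1\sigma_2+\tilde h_1\sigma_1+\tilde h_2\sigma_2 .\tag{1}$$

Reference [3] sets the two fields on a bond equal. Equation (1) does not preserve that restriction, so we keep both, as in Ref. [13].

We assume a pure fixed point $0<J^*<\infty$ with thermal eigenvalue $\lambda>1$, and put $t=\tanh J^*$. At this point, spin reversal symmetry gives $\langle\sigma_v\rangle_{\sigma_1\sigma_2}=p_v\sigma_1+q_v\sigma_2$ for each site $v$ of $G_n$. Put $s_v=p_v+q_v$. For $e\in E_n$, differentiation of Eq. (1) gives

$$a_e\equiv\frac{\partial\tilde J}{\partial J_e}=\frac{\langle\sigma_\alpha\sigma_\beta\rangle_{++}-\langle\sigma_\alpha\sigma_\beta\rangle_{+-}}2,\qquad M_e\equiv\frac{\partial(\tilde h_1,\tilde h_2)}{\partial(h_\alpha,h_\beta)}=\begin{pmatrix}p_\alpha&p_\beta\\ q_\alpha&q_\beta\end{pmatrix},\tag{2}$$

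and the mixed derivatives vanish. By the GKS and FKG inequalities [14] and the path assumption, $a_e>0$, while $p_v,q_v>0$ and $s_v<1$ at internal sites. Define

$$b_e=\tfrac12(s_\alpha+s_\beta),\qquad \hat s_e=\max(s_\alpha,s_\beta),\qquad \lambda_{ij}=\sum_{e\in E_1}a_e^ib_e^j .$$

The $\lambda_{ij}$ are the eigenvalues given in Ref. [3], and $\lambda_{10}=\lambda$. On homogeneous polynomials $P$ of degree $j$ in $\mathbf h=(h_1,h_2)$, define

$$(L_{ij}P)(\mathbf h)=\sum_{e\in E_1}a_e^i\,P(M_e\mathbf h).\tag{3}$$

Let $\Lambda_{ij}$ be the spectral radius of $L_{ij}$. The crossover exponents are $\phi_{ij}=\ln\Lambda_{ij}/\ln\lambda$. Our results are the following.

**(a)** The Jacobian of the moment recursion is block triangular, with diagonal blocks $L_{ij}$. Each $\Lambda_{ij}$ is a simple eigenvalue of its block, and as $n\to\infty$

$$\sum_{e\in E_n}a_e^ib_e^j\asymp\Lambda_{ij}^n .\tag{4}$$

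In particular $\Lambda_{i0}=\lambda_{i0}$, $\Lambda_{i,j+1}\le\Lambda_{ij}$, and $\ln\Lambda_{ij}$ is convex in $(i,j)$.

**(b)** Every iterated bond obeys $a_e\le p_\alpha q_\beta+p_\beta q_\alpha\le b_e^2$. Moreover,

$$\lambda_{i+1,j}\le\lambda_{i,j+2}\qquad\text{and}\qquad\Lambda_{i+1,j}<\Lambda_{i,j+2}.\tag{5}$$

**(c)** For every $n$, $\sum_{e\in E_n}(a_e/\hat s_e)^8\le1$. Moreover, for every $j$,

$$\Lambda_{ij}<\lambda^{(8-i)/7}\quad(2\le i\le8),\qquad \Lambda_{ij}<1\quad(i\ge8).\tag{6}$$

**(d)** Suppose that all bonds are iterated, and that the smallest cut separating the terminals of $G_1$ has $\kappa\ge2$ bonds. Give the bonds of $G_n$ a common coupling $J\ge0$, and its internal sites independent centered Gaussian fields of variance $\Delta$. Let $J_n$ be the resulting coupling between the terminals. There are constants $c_1,C_1>0$ such that, for all sufficiently small $\Delta>0$,

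$$J\le J^*+c_1\Delta^{1/\phi_{02}}\ \Longrightarrow\ J_n\to0,\tag{7}$$

$$J\ge J^*+C_1\Delta^{1/\phi_{02}}\ \text{ and }\ \kappa^2>B\ \Longrightarrow\ J_n\to\infty,\tag{8}$$

both in probability.

**Proof:** We start with property (a). Expand a renormalized moment in the departures of the bonds from $(J^*,0,0)$. By independence, a term involving two or more bonds averages to a product of moments and does not enter the Jacobian. A single bond gives

$$(\delta\tilde J,\tilde{\mathbf h})=(a_e\,\delta J,\ M_e\mathbf h)+\text{higher orders}.$$

The moment of $(\delta J)^iP(\mathbf h)$ is therefore mapped to the moment of $(\delta J)^i(L_{ij}P)(\mathbf h)$, plus moments of higher total degree. This is the block triangular form.

By the chain rule, $a_e$ and $M_e$ for $e\in E_n$ are products of $n$ one-step factors. Hence $L_{ij}^n$ is given by Eq. (3) with $E_n$ in place of $E_1$. In the monomial basis $L_{ij}$ is nonnegative, and the term $e_0$ makes every entry of $L_{ij}^r$ positive. The Perron–Frobenius theorem thus applies. Acting with $L_{ij}^n$ on $(h_1+h_2)^j$ and setting $\mathbf h=(1,1)$ gives Eq. (4). Monotonicity follows from $b_e\le1$, and convexity from Hölder's inequality.

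For (b) and (c) we use random currents [6]. A current $\mathbf n$ assigns a nonnegative integer to each bond. Its weight is $w(\mathbf n)=\prod_eJ_e^{n_e}/n_e!$, and $\partial\mathbf n$ is the set of sites where the total current is odd. With $Z=\sum_{\partial\mathbf n=\emptyset}w(\mathbf n)$, one has $\langle\sigma_A\rangle=Z^{-1}\sum_{\partial\mathbf n=A}w(\mathbf n)$. For an event $\mathcal E$ depending on $\mathbf n+\mathbf n'$, write

$$[\mathcal E]^A=Z^{-2}\sum_{\partial\mathbf n=A,\ \partial\mathbf n'=\emptyset}w(\mathbf n)w(\mathbf n')\,1_{\mathcal E}.$$

Repeated sites in $A$ cancel in pairs. Connections and clusters refer to the bonds with $n_e+n'_e>0$. The switching lemma, a combinatorial identity valid for couplings of either sign, gives

$$\langle\sigma_A\rangle\langle\sigma_x\sigma_y\rangle=[x\leftrightarrow y]^{A\,xy}.\tag{9}$$

Let $\Gamma^\pm_{uv}$ be the covariance of $\sigma_u$ and $\sigma_v$ in $G=G_n$ with the terminals fixed at $(+,\pm)$. We claim that

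$$D_{uv}\equiv\Gamma^-_{uv}-\Gamma^+_{uv}\ge0 .\tag{10}$$

Both covariances vanish if $u$ or $v$ is a terminal. Otherwise, merge the terminals into one site $g$, and multiply the couplings at terminal 2 by $\pm1$. Equation (9) gives $\Gamma^\pm_{uv}=[u\not\leftrightarrow g]^{uv}$. Summing over the cluster $S$ of $u$,

$$\Gamma^\pm_{uv}=\sum_{S\ni u,v;\ S\not\ni g}W(S)\left[\frac{Z_\pm(G\setminus S)}{Z_\pm(G)}\right]^2 .$$

Here $W(S)\ge0$ involves only bonds inside $S$, so it is the same for both signs. Now $Z_-/Z_+=e^{-2\tilde J}$, and by GKS deleting $S$ cannot increase $\tilde J$. Each term is therefore at least as large for the lower sign, which proves Ineq. (10).

Inserting this in Eq. (2) gives

$$2a_e\le(p_\alpha+q_\alpha)(p_\beta+q_\beta)-(p_\alpha-q_\alpha)(p_\beta-q_\beta)=2(p_\alpha q_\beta+p_\beta q_\alpha).$$

Also, $p_\alpha q_\beta+p_\beta q_\alpha\le(p_\alpha+p_\beta)(q_\alpha+q_\beta)\le b_e^2$. This proves the bound on $a_e$ and the first of Ineqs. (5).

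For the second, let $P$ be the positive eigenpolynomial of $L_{i+1,j}$. The coefficient of $h_1h_2$ in $(M_e\mathbf h)_1(M_e\mathbf h)_2$ is at least $a_e$, and the other coefficients are nonnegative. Hence, coefficient by coefficient,

$$L_{i,j+2}(h_1h_2P)\ge\Lambda_{i+1,j}\,h_1h_2P .$$

Equality is impossible: $h_1h_2P$ lacks the monomial $h_1^{j+2}$, whereas a nonnegative eigenvector of $L_{i,j+2}$ has all coefficients positive. Pairing with the positive left eigenvector of $L_{i,j+2}$ completes the proof of (b).

We turn to property (c), working in $G_n$ at the fixed point with free terminals. There $\langle\sigma_1\sigma_2\rangle=\tanh\tilde J=t$. Let $\mathcal D_{\alpha\beta}$ be the event that $1\leftrightarrow\alpha$, $2\leftrightarrow\beta$ and $1\not\leftrightarrow2$, and put

$$X_{\alpha\beta}=[\mathcal D_{\alpha\beta}]^{1\alpha2\beta},\qquad U_{\alpha\beta}=[\mathcal D_{\alpha\beta}]^{2\beta},\qquad \Pi_{\alpha\beta}=[\mathcal D_{\alpha\beta}]^{\emptyset}.$$

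Each cluster contains an even number of sources, so Eq. (9) gives

$$(1-t^2)\,a_e=\langle\sigma_1\sigma_2\sigma_\alpha\sigma_\beta\rangle-\langle\sigma_1\sigma_2\rangle\langle\sigma_\alpha\sigma_\beta\rangle=[\alpha\not\leftrightarrow\beta]^{12\alpha\beta}=X_{\alpha\beta}+X_{\beta\alpha}.\tag{11}$$

We remove the sources one pair at a time. First fix the cluster $S$ of terminal 2, with $\beta\in S$ and $1,\alpha\notin S$. Let $\mu(S)$ be its weight in $[\,\cdot\,]^{2\beta}$. Outside $S$, the two currents are independent currents on $G\setminus S$. Applying Eq. (9) on that graph,

$$X_{\alpha\beta}=\sum_S\mu(S)\langle\sigma_1\sigma_\alpha\rangle_{G\setminus S},\qquad U_{\alpha\beta}=\sum_S\mu(S)\langle\sigma_1\sigma_\alpha\rangle^2_{G\setminus S}.$$

Since $\sum_S\mu(S)\le\langle\sigma_2\sigma_\beta\rangle=tp_\beta+q_\beta\le s_\beta$, the Schwarz inequality gives $X_{\alpha\beta}^2\le s_\beta U_{\alpha\beta}$.

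Next fix the cluster $T$ of terminal 1, with $\alpha\in T$ and $2,\beta\notin T$. Let $\nu(T)$ be its weight in $[\,\cdot\,]^\emptyset$. In the same way,

$$U_{\alpha\beta}=\sum_T\nu(T)\langle\sigma_2\sigma_\beta\rangle_{G\setminus T},\qquad \Pi_{\alpha\beta}=\sum_T\nu(T)\langle\sigma_2\sigma_\beta\rangle^2_{G\setminus T}.$$

Here $\sum_T\nu(T)\le\langle\sigma_1\sigma_\alpha\rangle^2\le s_\alpha^2$, so $U_{\alpha\beta}^2\le s_\alpha^2\Pi_{\alpha\beta}$. Together these give $X_{\alpha\beta}^4\le s_\alpha^2s_\beta^2\Pi_{\alpha\beta}\le b_e^4\Pi_{\alpha\beta}$. With $\Pi_e=\Pi_{\alpha\beta}+\Pi_{\beta\alpha}$, Eq. (11) yields

$$(1-t^2)^4a_e^4\le8\,b_e^4\,\Pi_e .\tag{12}$$

The sourceless measure $[\,\cdot\,]^\emptyset$ is a probability measure containing independent variables. Given all parities, an iterated bond on which both currents are even is occupied with probability $1-\cosh^{-2}J^*=t^2$, independently of the other bonds. The occupied set can thus be generated as the union of a random set and of $\{e\in E_n:\xi_e=1\}$. The $\xi_e$ are Bernoulli variables of mean $t^2$, independent of each other and of that set.

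Let $F$ be the indicator of $1\leftrightarrow2$, whose mean is $t^2$ by Eq. (9). The number $\Pi_e$ is the probability that $\xi_e=0$ and that changing $\xi_e$ would change $F$. Consequently $\mathrm{Cov}(F,\xi_e)=t^2\Pi_e$. Bessel's inequality for the orthogonal variables $\xi_e-t^2$ reads

$$\sum_{e\in E_n}\frac{(t^2\Pi_e)^2}{t^2(1-t^2)}\le\mathrm{Var}\,F=t^2(1-t^2).$$

Combining this with Ineq. (12),

$$\sum_{e\in E_n}(a_e/b_e)^8\le64\,(1-t^2)^{-6}\qquad\text{for all }n.\tag{13}$$

Self-similarity removes the constant. The number $\hat s_e\ge b_e$ is the largest column sum of $M_e$, so it is submultiplicative, while $a_e$ is multiplicative. Applied to $G_{kn}$, Ineq. (13) therefore bounds the $k$th power of $\sum_{E_n}(a_e/\hat s_e)^8$ uniformly in $k$. That sum is thus at most 1.

Taking $n=r$ and using $\hat s_{e_0}<1$ gives $\lambda_{80}<1$. Then every $a_e<1$, so $\lambda_{i0}<1$ for $i\ge8$. For $2\le i\le8$, Hölder's inequality gives $\lambda_{i0}\le\lambda^{(8-i)/7}\lambda_{80}^{(i-1)/7}$. Since $\Lambda_{ij}\le\lambda_{i0}$, property (c) follows.

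It remains to prove (d). Write $\Lambda=\Lambda_{02}$ and $\phi=\phi_{02}$. By (b), $\Lambda>\lambda$.

Consider first the pure recursion, for which we adapt the Moore–Shannon argument [15]. In the random cluster representation a configuration $\omega$ has weight $y^{|\omega|}2^{k(\omega)}$, where $y=e^{2J}-1$ and $k(\omega)$ counts clusters. The odds that the terminals are connected equal $\tilde y/2$. Hence $d\ln\tilde y/d\ln y$ is the mean of $|\omega|$ given connection, minus its mean given no connection.

By FKG these two conditional laws have a monotone coupling. The coupled configurations differ on at least one bond, and on at least $\kappa\ge2$ bonds when the larger is fully occupied. The slope therefore exceeds 1 everywhere. So pure couplings below $J^*$ flow to zero, and those above it flow to infinity.

To handle the fields we use the theorem of Ding, Song and Sun [16]. For any ferromagnet, any real fields $g_v$ and any fields $k_v\in[0,\infty]$,

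$$\langle\sigma_o\rangle_{g+k}-\langle\sigma_o\rangle_{g-k}\le\langle\sigma_o\rangle_{k}-\langle\sigma_o\rangle_{-k}.\tag{14}$$

Take $o=1$, let $k$ be infinite at terminal 2 and zero elsewhere, and choose $g_1$ to cancel $\tilde h_1$. This shows that fields never increase $\tilde J$. By FKG they also leave it nonnegative.

At zero field, $\tanh\tilde J$ depends on each $t_e=\tanh J_e$ as $(A+A't_e)/(1+A''t_e)$. Here $A''\ge0$ and $A'\ge AA''$ by GKS, so the dependence is concave. Let $R$ be the pure map in the variable $\tanh J$, and let $\tau_n=\mathsf E\tanh J_n$. Jensen's inequality, applied one bond at a time, gives

$$\tau_{n+1}\le R(\tau_n).\tag{15}$$

Thus $J_n\to0$ as soon as some $\tau_n<t$. This settles $J<J^*$.

Now let $J=J^*+\delta$ with $\delta\ge0$, and let $\bar J_n$ be the pure trajectory from $J$. Let $\mathbf h_n$ be the pair of effective terminal fields of $G_n$, which is centered by symmetry. Put

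$$\delta_n=\delta\lambda^n,\qquad\eta_n=\Delta\Lambda^n,\qquad Y_n=\bar J_n-J_n\in[0,\bar J_n].$$

Fix $K>J^*$. Constants may depend on the cell and on $K$, but not on $n$, $\delta$ or $\Delta$. We claim that, as long as $\bar J_n\le K$,

$$\bar J_n-J^*\asymp\delta_n,\qquad \mathsf E|\mathbf h_n|^4\le C\eta_n^2,\qquad \mathsf EY_n\le C\eta_n .\tag{16}$$

For the first estimate, note that $\bar J_k-J^*$ grows geometrically, so its sum over $k\le n$ is bounded. Each step multiplies it by $\lambda+O(\bar J_k-J^*)$, which gives the claim.

For the second, let $\bar s_v$ be the magnetization of $v$ in the pure $G_n$ with coupling $J$ and both terminals positive. By Eq. (1) and FKG, the derivative of either component of $\mathbf h_n$ with respect to the field at $v$ lies between 0 and $\frac12(\langle\sigma_v\rangle_{++}-\langle\sigma_v\rangle_{--})$. By Ineq. (14) this is at most $\bar s_v$. Gaussian concentration then gives, for every $n$,

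$$\big(\mathsf E|\mathbf h_n|^4\big)^{1/2}\le C\Delta\sum_v\bar s_v^2 .\tag{17}$$

The entries of the one-step matrices $M_e$ at $\bar J_k$ are at most $1+C\delta_k$ times their values at $J^*$. Since $\sum_{k\le n}\delta_k$ is bounded, Eq. (4) gives $\sum_v\bar s_v^2\le C\Lambda^n$.

For the third, view $G_{n+m}$ as $G_m$ with independent copies of $(J_n,\mathbf h_n)$ on its bonds and Gaussian fields on its internal sites. Let $|h|$ be the sum of the absolute values of all these input fields. The derivatives of Eq. (1) are combinations of cumulants of bounded variables, so those of each order are bounded. As $\tilde J$ is even in the fields, removing them changes it by at most $C_m|h|^2$.

At zero field, Eq. (2) gives $|\partial\ln a_e/\partial J_e|\le2$. Lowering one coupling from $\bar J_n$ by $Y$ therefore lowers $\tilde J$ by at most $e^{2K}\bar a_eY$, where $\bar a_e$ is the derivative at uniform coupling $\bar J_n$. Moreover $\sum_e\bar a_e=d\bar J_{n+m}/d\bar J_n\le C\lambda^m$, with $C$ independent of $m$. When several couplings are lowered, these effects add, up to an error $C_m\sum_{e\ne f}Y^{(e)}Y^{(f)}$. By independence,

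$$\mathsf EY_{n+m}\le C\lambda^m\,\mathsf EY_n+C_m(\mathsf EY_n)^2+C_m\eta_n .$$

Since $\Lambda>\lambda$, we may fix $m$ with $C\lambda^m\le\Lambda^m/2$. For $n<m$ we have $\mathsf EY_n\le C_m\Delta$. Induction then gives $\mathsf EY_n\le C\eta_n$ while $\eta_n$ is below a small constant. Beyond that point the bound is trivial, because $Y_n\le K$. This proves (16).

To prove (7), take $K=2J^*$ and suppose that $\rho_n=\sqrt{\eta_n}+\delta_n$ is small. By (16), $\mathsf E(J_n-J^*)^2\le C\rho_n^2$. In one step, the renormalized fields differ from their linearization by $O\big(|h|\min\{1,|\delta J|+|h|^2\}\big)$, where $|\delta J|=\sum_e|J_e-J^*|$. The matrix $\Sigma_n=\mathsf E\,\mathbf h_n\mathbf h_n^{\mathsf T}$ therefore obeys

$$\Sigma_{n+1}=\sum_{e\in E_1}M_e\Sigma_nM_e^{\mathsf T}+\Delta\sum_{v\ \text{internal}}\begin{pmatrix}p_v^2&p_vq_v\\p_vq_v&q_v^2\end{pmatrix}+O(\eta_n\rho_n).$$

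The linear map here is the transpose of $L_{02}$, and the source has positive entries. After $n\ge1$ steps, the source contributes at least $c\eta_n$ to every entry. The errors contribute $O(\eta_n\sum_{k<n}\rho_k)=O(\eta_n\rho_n)$. For small $\rho_n$, every entry of $\Sigma_n$ is thus at least $c\eta_n/2$.

Let $H_u$ be the total input field on the internal site $u$ of $G_1$. Expanding Eq. (1) to second order in the fields gives

$$\tanh J_{n+1}=\tanh\tilde J\big|_{h=0}-\frac{1-t^2}{4}\sum_{u,v}D_{uv}H_uH_v+O\big(|h|^2(|\delta J|+|h|^2)\big).$$

We have $D_{uv}\ge0$ by Ineq. (10), and $D_{uu}=4p_uq_u>0$. Fields from different bonds are independent and centered, so $\mathsf EH_uH_v\ge0$ and $\mathsf EH_u^2\ge c\eta_n/2$. We average, treat the first term as in Ineq. (15), and use $\tau_n\le\tanh\bar J_n$. The result is

$$\tau_{n+1}\le t+C\delta_n-c'\eta_n+C\eta_n\rho_n .$$

Choose $n$ with $\epsilon/\Lambda<\eta_n\le\epsilon$. Under the hypothesis of (7), $\delta_n\le c_1\epsilon^{1/\phi}$. Taking first $\epsilon$ and then $c_1$ small gives $\tau_{n+1}<t$, which proves (7).

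Finally, suppose that $\kappa^2>B$. By Menger's theorem, every cut of $G_m$ has at least $\kappa^m$ bonds. Fix a new $m$ with $\theta\equiv\kappa^m-2>B^{m/2}$. Comparing each configuration having opposite terminals with the fully aligned one gives, on $G_m$,

$$\tilde J\ge\min_{\rm cuts}\sum_{e\in\rm cut}J_e-A_m-|h|,\tag{18}$$

where $A_m$ depends only on the number of sites.

Fix $\ell>\max(J^*,2A_m)$, and let $n$ be the first index with $\bar J_n\ge2\ell$. If $n\ge1$, then $\bar J_n\le K\equiv2B\ell$. By (16), $\delta_n\le C$, and hence $\eta_n\le C\Delta\delta^{-\phi}\le CC_1^{-\phi}$. If $n=0$, then $\eta_n=\Delta$ and $Y_n=0$. In either case $\eta_n$ is as small as we wish, for $C_1$ large and $\Delta$ small.

Put $\pi_k=\mathsf P(J_{n+km}<\ell\theta^k)$. By (16), $\pi_0\le C\eta_n$. By GKS, $\bar s_v$ in $G_{n+km}$ is at most its value in the copy of $G_n$ that contains $v$ as an internal site. At most $2B^{km}$ sites are internal to no such copy. Inequality (17) therefore gives $\mathsf E|\mathbf h_{n+km}|^2\le C\eta_nB^{km}$.

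If at most one bond of $G_m$ has coupling below $\ell\theta^k$, every cut has weight at least $(\theta+1)\ell\theta^k$. Inequality (18) and Chebyshev's inequality then give

$$\pi_{k+1}\le B^{2m}\pi_k^2+\mathsf P\big(|h|>\tfrac12\ell\theta^k\big)\le B^{2m}\pi_k^2+C\eta_n\,(B^m/\theta^2)^k .$$

For small $\eta_n$ this keeps $\pi_k\le B^{-2m}/2$, and so forces $\pi_k\to0$. The input fields are $o(\theta^k)$ in probability, so Ineq. (18) with fewer than $m$ steps covers the intermediate generations. This proves (8) and completes the proof. ∎

In terms of crossover exponents, properties (b) and (c) state that on every lattice of our class

$$\phi_{02}>1,\qquad \phi_{2j}<\tfrac67,\quad\phi_{3j}<\tfrac57,\quad\dots,\quad\phi_{7j}<\tfrac17,\qquad \phi_{ij}<0\quad(i\ge8).\tag{19}$$

With bond disorder alone, at most six directions besides the thermal one can be relevant, however large the cell.

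For the fields, two conclusions of Ref. [3] have to be changed. The bound $\phi_{ij}<1$ is stated there for all $i+j\ge2$, but its derivation requires $i\ge1$, and by (b) it fails for $\phi_{02}$ on every lattice. The number of relevant directions also need not be finite. In the setting of (d), each terminal of $G_n$ has at least $\kappa^n$ bonds, all with $b_e\ge\frac12$. Equation (4) then gives $\Lambda_{0j}\ge\kappa$ for every $j$.

The corrected exponent differs from the earlier one already on the diamond lattice with $w$ branches of two bonds. Put $x=\frac12\tanh2J^*$, so that $\lambda=2wx$. On matrices with $\Sigma_{11}=\Sigma_{22}$, the pair $(\Sigma_{11},\Sigma_{12})$ is multiplied by

$$w\begin{pmatrix}1+2x^2&2x\\2x^2&2x\end{pmatrix}.$$

Thus $\Lambda_{02}/w$ is the larger root of

$$\mu^2-(1+2x+2x^2)\mu+2x=0 .\tag{20}$$

The value in Ref. [3] is $\lambda_{02}/w=(1+2x)^2/2$, which corresponds to the usual identification $\phi=\gamma$. At that value the left side of Eq. (20) equals $-(1-2x)^2/4<0$, so $\Lambda_{02}>\lambda_{02}$. For $w\ge3$ we have $\kappa^2>B$, and by (d) it is $\Lambda_{02}$ that determines the shift of the transition. This includes the Migdal–Kadanoff recursion in three dimensions, $w=4$.

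We close with the limits of these results. No uniform improvement on the bound 1 is possible for $i=1$. For two parallel chains of length $l\to\infty$, one has $J^*\to\infty$ and $\lambda=l/\cosh J^*\to2$. Every internal site of the cell has $s_v\ge\tanh(J^*/2)\to1$, so $\phi_{1j}\to1$.

Nor can (c) be extended to arbitrarily strengthened bonds. For two bonds in series, each multiplied by a large factor $k$, there is a fixed point $J^*\sim k^{-2}$. There $a_e=k\sinh2J^*/\sinh2kJ^*\to1$, so that $\phi_{i0}\to1$ for every $i$.

We do not claim that the exponent 8 is optimal. We have also not shown that the transition inside the window left by (7) and (8) is unique, and when $\kappa^2\le B$ we prove only (7).

---

[1] M. Kaufman and R. B. Griffiths, Phys. Rev. B **24**, 496 (1981).

[2] A. Efrat and M. Schwartz, Phys. Rev. E **62**, 2952 (2000).

[3] A. Efrat and M. Schwartz, arXiv:cond-mat/0101013.

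[4] A. Efrat, arXiv:cond-mat/0104407.

[5] F. Antenucci, A. Crisanti, and L. Leuzzi, arXiv:1303.3829.

[6] R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys. **11**, 790 (1970); M. Aizenman, Commun. Math. Phys. **86**, 1 (1982).

[7] M. Aizenman, H. Kesten, and C. M. Newman, Commun. Math. Phys. **111**, 505 (1987).

[8] T. Hutchcroft, arXiv:2007.15625.

[9] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974); J. Glimm and A. Jaffe, Phys. Rev. D **10**, 536 (1974).

[10] A. Aharony, Phys. Rev. B **18**, 3318 (1978).

[11] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[12] J. Ding, F. Huang, and A. Xia, arXiv:2310.12141.

[13] A. Falicov, A. N. Berker, and S. R. McKay, Phys. Rev. B **51**, 8266 (1995).

[14] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, *ibid.* **9**, 466 (1968); C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

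[15] E. F. Moore and C. E. Shannon, J. Franklin Inst. **262**, 191 (1956); for the random cluster representation, see G. Grimmett, *The Random-Cluster Model* (Springer, Berlin, 2006).

[16] J. Ding, J. Song, and R. Sun, Probab. Theory Relat. Fields **186**, 477 (2023).
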